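# Witnessing non-Markovian effects in any dimension through a multiphase Hilbert-Schmidt speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hilbert-Schmidt speed (HSS) is an attractive witness of non-Markovianity because it requires no diagonalization. For non-unital dynamics of three or more levels, however, it can grow in the absence of memory. We introduce the $k$-phase HSS, the Hilbert-Schmidt volume spanned by $k$ phase derivatives. For an $n$-level system, we prove that it contracts under every quantum channel if and only if $k\ge (n-1)^2$. This gives a diagonalization-free witness without false positives in every finite dimension, with no assumption of unitality, invertibility or continuity in time. No other polynomial figure of merit can lower the threshold: with fewer than $(n-1)^2$ directions, every polynomial that is monotonic under Markovian dynamics is constant. For V-type and $\Lambda$-type atoms, four phases detect memory effects that the volume of accessible states misses.

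## I. Introduction

An open quantum system can regain part of the information it has lost to its environment, and many criteria have been designed to recognize this behavior [1,2]. We call a dynamics $\{\mathcal E_t\}$ Markovian when it is CP-divisible [3]. This means that $\mathcal E_t=V_{t,s}\circ\mathcal E_s$ for all $t\ge s$, where $V_{t,s}$ is a channel, that is, a completely positive trace-preserving map. Any quantity that contracts under all channels then yields a witness, since its growth excludes Markovianity. The standard example is the trace distance used by Breuer, Laine and Piilo (BLP) [4], whose evaluation requires a diagonalization.

Rangani Jahromi, Mahdavipour, Khazaei Shadfar and Lo Franco [5] proposed to avoid this step by monitoring the Hilbert-Schmidt speed (HSS) [6] of a phase-encoded probe. They found agreement with the BLP witness in several models and raised the question of its validity in higher dimensions. Further case studies appeared in Ref. [7]. Rangani Jahromi [8] recently showed that the witness is reliable for qubits and for unital dynamics, but that a Markovian qutrit semigroup can increase the HSS. This agrees with known properties of the Hilbert-Schmidt norm [9,10]. For $n\ge3$ levels, the witness therefore needs independent knowledge of the noise, and it can fail already for spontaneous emission.

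Hilbert-Schmidt volumes behave better than lengths. The full $(n^2-1)$-dimensional volume of accessible states always contracts [11,12]. Caro and Graswald [13] proved that the determinant of an infinitesimally divisible channel is at most the product of its $\lfloor 2n-2\sqrt{2n}+1\rfloor$ smallest singular values. For that class of channels, their bound lets one drop the same number of directions from the volume, leaving 6 for a qutrit and 12 for two qubits. In the classical setting, Kong [14] showed that no direction can be dropped: a nonconstant polynomial obeying data processing on $n$ outcomes needs at least $n$ probability distributions.

Here we determine the exact quantum threshold. We show that $(n-1)^2$ directions suffice for all channels, divisible or not. This means 1 for a qubit, 4 for a qutrit and 9 for two qubits. We also show that no polynomial witness can use fewer.

Section II defines the multiphase HSS. Section III proves its contractivity and optimality and introduces the witness. Section IV examines its sensitivity, and Sec. V collects the conclusions. Two lemmas are proved in the appendices.

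## II. Multiphase Hilbert-Schmidt speed

We write $\|X\|^2=\mathrm{Tr}\,X^\dagger X$ and $m=n-1$. The HSS of a family $\rho_\varphi$ is $\|X\|/\sqrt2$, where $X=\partial_\varphi\rho_\varphi$ is Hermitian and traceless. The probes of Ref. [5] are

$$|\psi_\varphi\rangle=\frac{1}{\sqrt n}\left(e^{i\varphi}|\psi_1\rangle+|\psi_2\rangle+\dots+|\psi_n\rangle\right),\tag{1}$$

with $\{|\psi_j\rangle\}$ an orthonormal basis. By varying the basis, their derivative can be made proportional to any traceless Hermitian operator of rank two.

Consider now $k\le n^2-1$ traceless Hermitian operators $X_1,\dots,X_k$. They may be the phase derivatives of $k$ probes, the partial derivatives of a $k$-parameter family, or differences $\rho_a-\rho_0$ among $k+1$ states. We define

$$HSS_k(X_1,\dots,X_k)=\sqrt{\det\left[\tfrac12\mathrm{Tr}(X_aX_b)\right]_{a,b=1}^k}.\tag{2}$$

For $k=1$ this is the usual HSS. For $k=n^2-1$ it is proportional to the volume of Ref. [12].

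The square of $HSS_k$ is a polynomial in the matrix elements, so no diagonalization is needed. For the probes (1), one has $X=(\rho_{\varphi+\pi/2}-\rho_{\varphi-\pi/2})/2$. The entries in Eq. (2) are then combinations of state overlaps, which swap tests measure directly [15].

The restriction of a channel $\mathcal E$ to traceless Hermitian operators is its Bloch matrix. If this matrix has singular values $s_1\ge s_2\ge\dots$, the usual bound on the expansion of $k$-dimensional volumes gives

$$HSS_k(\mathcal EX_1,\dots,\mathcal EX_k)\le s_1\cdots s_k\;HSS_k(X_1,\dots,X_k).\tag{3}$$

For $n\ge3$, individual singular values can exceed one. The problem is to find how many must be multiplied before the product is always at most one.

## III. Multiphase HSS-based non-Markovianity measure

### A. Contractivity

**Theorem 1.** *Let $\mathcal E$ be a channel on an $n$-level system, and let $(n-1)^2\le k\le n^2-1$. For any orthonormal traceless Hermitian operators $B_1,\dots,B_k$,*

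$$\sum_{i=1}^k\|\mathcal E^\dagger(B_i)\|^2\le k.\tag{4}$$

*Consequently $s_1^2+\dots+s_k^2\le k$, and $HSS_k$ does not increase under $\mathcal E$.*

The proof considers a channel that maximizes the left side of Eq. (4) and shows that a violation would force this channel to be unitary. It uses two lemmas. For a real symmetric $n\times n$ matrix $w$, define

$$D_j=\sum_l w_{jl},\qquad \eta=\sum_{l\ge2}w_{1l},\qquad \zeta=\sum_{j,l\ge2}(1-w_{jl}),\qquad \kappa=\sum_{j,l}w_{jl}-m^2-1.\tag{5}$$

Separating the first row and column from the total sum gives

$$2\eta=(1-w_{11})+\zeta+\kappa.\tag{6}$$

**Lemma 1.** *Let $n\ge3$, $0\le w_{jl}\le1$, $0<D_1\le\dots\le D_n$ and $\kappa>0$. If $D_1\ge1$, or if $2\eta\le n(\zeta+\kappa)$, then*

$$f:=\sum_{j,l}\frac{w_{jl}}{D_jD_l}<2.\tag{7}$$

The sum $f$ is a weighted form of the Randić index $R_{-1}$. Its interpretation as a sum of squared eigenvalues, which we adapt below to superoperators, is standard in spectral graph theory [16].

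**Lemma 2.** *Let $n\ge3$. Let $\Pi$ be the orthogonal projector, in operator space, onto the span of the identity $\mathbb I$ and $m^2$ orthonormal traceless Hermitian operators. For any channel $\mathcal E$ and orthonormal basis $\{|j\rangle\}$, set $w_{jl}=\|\Pi\mathcal E(|j\rangle\langle l|)\|^2$. If $\zeta\le1/3$, then $2\eta\le n\zeta$.*

The lemmas are proved in Appendices A and B.

*Proof of Theorem 1.* For $n=2$, each $B_i$ has operator norm $1/\sqrt2$. The positive unital map $\mathcal E^\dagger$ does not increase this norm, so each term in Eq. (4) is at most one.

Let $n\ge3$. It suffices to treat $k=m^2$, since larger $k$ follows by averaging over subfamilies of that size. Add $B_0=\mathbb I/\sqrt n$ to the family and define

$$F(\mathcal E)=\sum_{i=0}^k\|A_i\|^2,\qquad A_i=\mathcal E^\dagger(B_i).$$

Since $A_0=B_0$, we must prove $F\le k+1$. By compactness, some channel $\mathcal E$ maximizes $F$. Suppose that $F(\mathcal E)>k+1$. Unitary channels give $F=k+1$, so the Kraus operators $K_\alpha$ of $\mathcal E$ span a space of dimension at least two.

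*Step 1: stationarity.* A variation of the Kraus operators changes $F$ by

$$\delta F=4\,\mathrm{Re}\sum_{\alpha,i}\mathrm{Tr}\left(\delta K_\alpha^\dagger B_iK_\alpha A_i\right).$$

The constraint $\sum_\alpha K_\alpha^\dagger K_\alpha=\mathbb I$ defines the smooth manifold of isometries. Hence there is a Hermitian Lagrange multiplier $Y$ with

$$\sum_iB_iK_\alpha A_i=K_\alpha Y\quad\text{for every }\alpha.\tag{8}$$

Multiplying by $K_\alpha^\dagger$ and summing over $\alpha$ gives $Y=\sum_iA_i^2\ge\mathbb I/n$.

Put $C_i=Y^{-1/2}A_iY^{-1/2}$ and consider the self-adjoint superoperator $\mathcal R(X)=\sum_iB_iXC_i$. By Eq. (8), it fixes every $K_\alpha Y^{1/2}$. Its eigenvalue 1 is therefore at least doubly degenerate. Since the $B_i$ are orthonormal,

$$2\le\mathrm{Tr}\,\mathcal R^2=\sum_{i,i'}\mathrm{Tr}(B_iB_{i'})\,\mathrm{Tr}(C_iC_{i'})=\sum_i\|C_i\|^2.\tag{9}$$

*Step 2: reduction to Lemma 1.* Let $\{|j\rangle\}$ be an eigenbasis of $Y$, ordered by increasing eigenvalue. Let $\Pi$ project onto the span of $B_0,\dots,B_k$, and set

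$$w_{jl}=\sum_i|\langle l|A_i|j\rangle|^2=\|\Pi\mathcal E(|j\rangle\langle l|)\|^2.$$

The matrix $w$ is symmetric and has the following properties:

- Its entries lie in $[0,1]$, because the Hilbert-Schmidt norm is bounded by the trace norm, which channels contract.
- Its row sums $D_j$ are the eigenvalues of $Y$.
- Its entries sum to $F$, so $\kappa>0$.
- The term $i=0$ gives $w_{11}\ge1/n$.

The right side of Eq. (9) equals the sum $f$ of Eq. (7). Thus $f\ge2$.

*Step 3: contradiction.* If $\zeta\le1/3$, Lemma 2 gives $2\eta\le n\zeta$. If $\zeta>1/3$, then $1-w_{11}\le m/n\le m\zeta$, and Eq. (6) gives $2\eta\le n\zeta+\kappa$. In both cases Lemma 1 yields $f<2$, a contradiction. This proves Eq. (4).

Finally, choose the $B_i$ to be the leading left singular vectors of the Bloch matrix. The traceless part of $\mathcal E^\dagger(B_i)$ has norm $s_i$, so $\sum_{i\le k}s_i^2\le k$. The arithmetic-geometric mean inequality gives $s_1\cdots s_k\le1$, and Eq. (3) completes the proof. ∎

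The same argument strengthens the determinant bound of Ref. [13] and removes its divisibility hypothesis.

**Corollary.** *For every channel with $n\ge3$, $|\det\mathcal E|$ is at most the product of the $2n-2$ smallest singular values of the Bloch matrix. It is also at most the product of the $2n-3$ smallest singular values of the full superoperator.*

*Proof.* The channel and its Bloch matrix have the same determinant, so the first claim follows from $s_1\cdots s_{m^2}\le1$.

For the second claim, maximize $F$ for any fixed family of $m^2+2$ orthonormal Hermitian operators, not necessarily traceless. If $F>m^2+2$, then $\kappa>1$. The entries $1-w_{jl}$ sum to $2m-\kappa$, and those in row or column $j$ sum to at least $2(n-D_j)-1$. Hence $D_j\ge(1+\kappa)/2>1$, so $Y$ is invertible and Eq. (9) contradicts the first case of Lemma 1. The $m^2+2$ largest singular values of the superoperator therefore have product at most one. ∎

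Reference [13] uses the full superoperator and shows that more than $2n-2$ factors are impossible. In that convention, the Corollary is within one factor of the limit.

### B. Optimality

The expectation value of a fixed observable on finitely many copies of the evolved probes is a polynomial in their matrix elements. The next theorem excludes all such witnesses below the threshold.

**Theorem 2.** *Let $k<(n-1)^2$, and let $P(\rho;X_1,\dots,X_k)$ be a real polynomial in a state $\rho$ and traceless Hermitian operators $X_a$. Suppose that*

$$P(e^{\mathcal L}\rho;e^{\mathcal L}X_1,\dots,e^{\mathcal L}X_k)\le P(\rho;X_1,\dots,X_k)\tag{10}$$

*for every Lindblad generator $\mathcal L$, whenever $\rho$ and all $\rho+X_a$ are positive definite. Then $P$ is constant.*

As in Kong's classical zero-row theorem [14], the obstruction is that an unoccupied level forces a gradient to vanish.

*Proof.* Write $X=(X_1,\dots,X_k)$. For any state $\omega$, the generator $\mathcal L(Z)=\tau(\omega\,\mathrm{Tr}Z-Z)$ sends $(\rho;X)$ to $(\omega;0)$ as $\tau\to\infty$. Hence $P(\rho;0)$ is independent of $\rho$.

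Suppose that $P$ is not constant. Let $Q$ be its nonzero homogeneous part of lowest positive degree in $X$. Scaling $X$ toward zero shows that $Q$ obeys Eq. (10) for all $X$ and all positive definite $\rho$. By continuity, it does so for all states. The generator above also gives $Q\ge0$.

Since $k\le m^2-1$, we can choose a state $\rho$ and linearly independent $X_a$, all supported on the first $n-1$ levels. Let $\mathcal L_\psi$ be the generator with the single jump operator $|\psi\rangle\langle n|$, where $|\psi\rangle$ is any unit vector. It annihilates $\rho$ and every $X_a$.

Let $G_a(X')$ be the traceless Hermitian gradient of $Q(\rho;X')$ with respect to $X'_a$. Monotonicity gives

$$\sum_a\mathrm{Tr}\left[G_a(X')\,\mathcal L_\psi(X'_a)\right]\le0\quad\text{for all }X',$$

with equality at $X'=X$. The derivative of the left side therefore vanishes at $X$. Since $\mathcal L_\psi(X_b)=0$ for all $b$, this means that $\mathrm{Tr}[G_a(X)\mathcal L_\psi(Z)]=0$ for every traceless Hermitian $Z$.

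The choice $Z=|n\rangle\langle n|-|1\rangle\langle1|$ gives $\langle\psi|G_a(X)|\psi\rangle=\langle n|G_a(X)|n\rangle$ for all $\psi$. Since $G_a(X)$ is traceless, it is zero. Euler's identity for homogeneous polynomials then gives $Q(\rho;X)=0$. By positivity and monotonicity, $Q(e^{\mathcal L}\rho;e^{\mathcal L}X)=0$ for every Lindblad generator.

These points contain an open set. Indeed, the Lindblad generators form a cone with nonempty interior among the Hermiticity-preserving, trace-annihilating maps, because they include $\mathcal E-\mathrm{id}$ for every channel. The exponential is a local diffeomorphism at zero, so the maps $e^{\mathcal L}$ contain an open set of Hermiticity- and trace-preserving maps. Evaluation on the linearly independent operators $\rho,X_1,\dots,X_k$ is affine and surjective onto the space of arguments of $Q$, and is therefore open.

The polynomial $Q$ thus vanishes identically, a contradiction. ∎

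Applying Theorem 2 to $P=HSS_k^2$, we conclude that **$HSS_k$ contracts under all channels if and only if $k\ge(n-1)^2$**. Below this value it fails even for time-independent Lindblad equations. Taking $X_a=\rho_a-\rho_0$ shows also that the least number of states on which a nonconstant polynomial can obey data processing is exactly $(n-1)^2+1$.

### C. Witness and measure

Fix $k=(n-1)^2$ and let $X_a(t)=\mathcal E_t(X_a)$. By Theorem 1, an increase $HSS_k(t)>HSS_k(s)$ with $t>s$ proves that no channel $V_{t,s}$ exists. For invertible dynamics, it then also implies a backflow of trace distance for some pair of states of the system and an $(n+1)$-level ancilla [17].

For differentiable dynamics, the counterparts of the witness and measure of Ref. [5] are

$$\chi_k(t)=\frac{d\,HSS_k(t)}{dt}>0,\qquad \mathcal N_k=\sup_{HSS_k(0)=1}\int_{\chi_k>0}\chi_k(t)\,dt.\tag{11}$$

The measure $\mathcal N_k$ vanishes for every Markovian evolution.

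## IV. Qualitative analysis of non-Markovianity

Suppose that the dynamics is invertible and has a time-local generator $\mathcal L_t$. For linearly independent $X_a$, differentiating Eq. (2) gives

$$\frac{d}{dt}\ln HSS_k=\sum_{i=1}^k\mathrm{Tr}\left[E_i\,\mathcal L_t(E_i)\right],\tag{12}$$

where $\{E_i\}$ is an orthonormal basis of the real span of the $X_a(t)$. By Ky Fan's principle, the maximum over initial directions is $\mu_1+\dots+\mu_k$. Here $\mu_1\ge\mu_2\ge\dots$ are the eigenvalues of the symmetric part of $\mathcal L_t$ on traceless Hermitian operators.

The mean of the first $k$ eigenvalues is nonincreasing in $k$. Thus $k=(n-1)^2$ is the most sensitive member of the family that is always reliable. In particular, it detects every revival of the full volume.

### A. One-qubit systems

For $n=2$ the threshold is $k=1$, and we recover the witness of Ref. [5]. The eigenvalues of a traceless Hermitian qubit operator are opposite, so $HSS_1(\rho_1-\rho_0)$ equals the trace distance (see also Ref. [8]).

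### B. One-qutrit systems

#### 1. V-type atom

In the basis $\{|+\rangle,|-\rangle,|0\rangle\}$, the V-type model of Ref. [5] has Kraus operators $\mathrm{diag}(G_+,G_-,1)$ and $\sqrt{1-G_\pm^2}\,|0\rangle\langle\pm|$, with real $G_\pm(t)$. Its decay rates are $\gamma_\pm=-2\dot G_\pm/G_\pm$.

Choose the three Pauli operators of the pair $\{|+\rangle,|0\rangle\}$, together with $\sigma_x$ of the pair $\{|-\rangle,|0\rangle\}$. Each is proportional to the derivative of a probe (1). The dynamics multiplies them by $G_+$, $G_+$, $G_+^2$ and $G_-$, respectively. Comparing with the full determinant, we find

$$HSS_4\propto G_+^4|G_-|,\qquad HSS_8\propto|G_+G_-|^6.\tag{13}$$

The four-phase witness detects memory when $4\gamma_++\gamma_-<0$, whereas the full volume requires $\gamma_++\gamma_-<0$.

For example, take $\gamma_-=\gamma_0>0$ and $\gamma_+=(\gamma_0/2)\sin\gamma_0t$. These rates keep $|G_\pm|\le1$ and so define a valid dynamics. The full volume decreases at all times, while $HSS_4$ revives in every period.

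#### 2. $\Lambda$-type atom

Here the excited level $|a\rangle$ decays to $|b\rangle$ and $|c\rangle$ at rates $\gamma_1(t)$ and $\gamma_2(t)$.

A variant of the example in Ref. [8] shows that a single phase is unsafe even with the probes (1). Take constant rates $\gamma_1>0$ and $\gamma_2=0$, with $X\propto|a\rangle\langle a|-|c\rangle\langle c|$. Then

$$HSS_1^2\propto1+p^2+(1-p)^2,\qquad p=e^{-\gamma_1t}.$$

This grows once $p<1/2$, although the dynamics is Markovian.

For general rates, put $\gamma=\gamma_1+\gamma_2$ and $\Delta=\gamma_1-\gamma_2$. The Hamiltonian does not contribute to Eq. (12). The coherences give the eigenvalue $0$ twice and the eigenvalue $-\gamma/2$ four times. On the population vector $x(2,-1,-1)/\sqrt6+y(0,1,-1)/\sqrt2$, the quadratic form of the generator is $-\gamma x^2+\Delta xy/\sqrt3$. Its eigenvalues are

$$\tfrac12\left(-\gamma\pm\sqrt{\gamma^2+\Delta^2/3}\right).$$

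For $\gamma\ge0$, the four largest eigenvalues sum to $\frac12\sqrt{\gamma^2+\Delta^2/3}-\gamma$. For $\gamma<0$, their sum is positive. The optimized four-phase witness therefore detects memory exactly when $|\Delta|>3\gamma$, that is, when

$$2\gamma_1+\gamma_2<0\quad\text{or}\quad\gamma_1+2\gamma_2<0.\tag{14}$$

Nonnegative rates never satisfy this condition. The region (14) strictly contains the region $\gamma_1+\gamma_2<0$, which is the one detected both by the full volume and by the probe used for this model in Ref. [5].

## V. Conclusions

The HSS becomes contractive under every channel once it is evaluated on $(n-1)^2$ phases. The resulting witness needs no diagonalization and no prior knowledge of the noise. No polynomial in a state and fewer directions has this property. Quantum systems thus allow exactly $2n-2$ directions to be dropped from the full volume, while classical systems allow none [14].

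The witness is sufficient for non-Markovianity but not necessary: Eq. (14), for instance, misses a weakly negative rate. When the dynamics is known to be unital, the single-phase HSS remains valid and is at least as sensitive. Theorem 2 does not restrict nonpolynomial quantities such as the trace distance or the quantum Fisher information. Our proof of Theorem 1 uses complete positivity, and we have not determined whether the same threshold holds for maps that are only positive.

## Appendix A: Proof of Lemma 1

Set $x_j=1/D_j$ and $S=\sum_jx_j$. Expanding the squares gives

$$f=S-\sum_{j<l}w_{jl}(x_j-x_l)^2.\tag{A1}$$

**Case $D_1\ge1$.** If $S<2$, Eq. (A1) proves the claim. Otherwise $2\le S\le n$. Since every $x_j\le1$,

$$0\le\sum_{j,l}(1-w_{jl})(1-x_j)(1-x_l)=(n-S)^2-(m^2+1+\kappa)+2n-f.$$

Hence $f\le(n-2)^2+2n-m^2-1-\kappa=2-\kappa<2$.

**Case $D_1=1-\varepsilon<1$.** Put $\theta=\zeta+\kappa$. Since $1-w_{11}=\eta+\varepsilon$, Eq. (6) gives $\eta=\theta+\varepsilon$. In particular, $\zeta<\theta<\eta\le D_1<1$. The hypothesis $2\eta\le n\theta$ becomes

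$$b:=\frac{(m-1)\theta-2\varepsilon}{m}\ge0.\tag{A2}$$

For $j\ge2$, let $\eta_j=w_{1j}$, $\zeta_j=\sum_{l\ge2}(1-w_{jl})$ and $\delta_j=\eta_j-\zeta_j$. Then $D_j=m+\delta_j>m-1$ and $\sum_{j\ge2}\delta_j=\varepsilon+\kappa$. Define

$$u_j=x_j-\frac1m=-\frac{\delta_j}{mD_j}=-\frac{\delta_j}{m^2}-\frac{\delta_ju_j}{m},\qquad g=x_1-\frac1m.$$

Because $x_1\ge1+\varepsilon$ and $m\ge2$,

$$g\ge\frac{m-1}{m}+\varepsilon\ge\frac1m.\tag{A3}$$

In Eq. (A1), keep only the squares involving $x_1$, and use $(x_1-x_j)^2\ge g^2-2gu_j$. This gives

$$f-2\le\varepsilon x_1-\frac{\varepsilon+\kappa}{m^2}-\eta g^2+\sum_{j\ge2}R_j,\qquad R_j=u_j\left(2g\eta_j-\frac{\delta_j}{m}\right).\tag{A4}$$

If $\delta_j\ge0$, then $u_j\le0$ and $\delta_j\le\eta_j$, so $R_j\le0$ by Eq. (A3). If $\delta_j<0$, the same inequality gives

$$R_j\le gu_j(\zeta_j+\eta_j)=g\,\frac{\zeta_j^2-\eta_j^2}{mD_j}\le\frac{g\,\zeta_j^2}{m(m-1)}.$$

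Therefore $\sum_jR_j\le g\theta^2/[m(m-1)]$.

From $x_1=1+\varepsilon x_1$ we obtain the identity

$$\varepsilon x_1-\frac{\varepsilon}{m^2}-\varepsilon g^2=\frac{2\varepsilon g}{m}-(\varepsilon x_1)^2.$$

Substituting it into Eq. (A4), with $\eta=\theta+\varepsilon$, and then using Eqs. (A2) and (A3), we find

$$\frac{f-2}{g}<\frac{2\varepsilon}{m}-\theta g+\frac{\theta^2}{m(m-1)}\le-b-\theta\varepsilon+\frac{\theta^2}{m(m-1)}.$$

Finally, Eq. (A2) gives

$$\frac{\theta}{m(m-1)}=\frac{2\varepsilon+mb}{m(m-1)^2}\le\varepsilon+b.$$

Thus $(f-2)/g<-(1-\theta)b\le0$. ∎

## Appendix B: Proof of Lemma 2

Write $\Pi^\perp=\mathrm{id}-\Pi$. The sums $\eta$ and $\zeta$ depend on the basis only through its first vector. We first treat the identity channel. We then show that a channel with small $\zeta$ is close enough to an isometry on $|1\rangle^\perp$ for the inequality to persist.

**The identity channel.** Let $\eta_0$ and $\zeta_0$ be the two sums for $\mathcal E=\mathrm{id}$, in any basis $\{|z_j\rangle\}$ with first vector $|z\rangle$. Here $\kappa=0$, since $\Pi$ has rank $m^2+1$. Because $\Pi^\perp\mathbb I=0$,

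$$1-w_{11}=\Big\|\sum_{j\ge2}\Pi^\perp(|z_j\rangle\langle z_j|)\Big\|^2\le m\sum_{j\ge2}\|\Pi^\perp(|z_j\rangle\langle z_j|)\|^2\le m\zeta_0.$$

Equation (6) then gives

$$2\eta_0\le n\zeta_0.\tag{B1}$$

**A dominant Kraus operator.** For a general channel, let $L_\alpha$ be the restriction of $K_\alpha$ to $|1\rangle^\perp$. After a unitary mixing of the Kraus operators, we may assume $\mathrm{Tr}\,L_\alpha^\dagger L_\beta=\lambda_\alpha\delta_{\alpha\beta}$. The weights sum to $m$, and we write the largest as $\lambda_0=m-q$. Define

$$h^2=\sum_{j,l\ge2}\|\Pi^\perp\mathcal E(|j\rangle\langle l|)\|^2,\qquad h\ge0.$$

Since $\sum_{j,l\ge2}\|\mathcal E(|j\rangle\langle l|)\|^2=\sum_\alpha\lambda_\alpha^2\le(m-q)^2+q^2$, we have

$$\zeta=h^2+m^2-\sum_\alpha\lambda_\alpha^2\ge h^2+2q(m-q).\tag{B2}$$

The bound $\sum_\alpha\lambda_\alpha^2\le m(m-q)$ gives $q\le\zeta/m\le1/6$. Using $\zeta\le1/3$ and $m\ge2$ in Eq. (B2) then yields

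$$q\le\frac1{11},\qquad h\le0.58,\qquad h^2\le\frac13-3.8\,q.\tag{B3}$$

The positive operator $\mathbb I-L_0^\dagger L_0$ on $|1\rangle^\perp$ has trace $q$. Hence the singular values of $L_0$ lie in $[\sqrt{1-q},1]$, and its range is $|z\rangle^\perp$ for some unit vector $|z\rangle$. We use this vector in Eq. (B1).

**Bound on $\zeta_0$.** The map $X\mapsto L_0XL_0^\dagger$ sends the operators on $|1\rangle^\perp$ onto those on $|z\rangle^\perp$, with singular values at least $1-q$. Its composition with $\Pi^\perp$ therefore has Frobenius norm at least $(1-q)\sqrt{\zeta_0}$. The remaining Kraus terms form a superoperator of Frobenius norm $(\sum_{\alpha\ge1}\lambda_\alpha^2)^{1/2}\le q$. The triangle inequality gives

$$(1-q)\sqrt{\zeta_0}\le h+q.\tag{B4}$$

**Bound on $\eta$.** Let $|v_\alpha\rangle=K_\alpha|1\rangle$ and $p=\sum_{\alpha\ge1}\|v_\alpha\|^2$. Decompose $|v_0\rangle=c|z\rangle+|r\rangle$ with $r\perp z$, so that $|c|^2\le1-p$. Trace preservation implies

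$$L_0^\dagger|r\rangle=-\sum_{\alpha\ge1}L_\alpha^\dagger|v_\alpha\rangle.$$

The right side has norm at most $\sqrt{pq}$, and $r$ lies in the range of $L_0$. Hence $\|r\|^2\le pq/(1-q)$.

For $l\ge2$, write

$$\mathcal E(|1\rangle\langle l|)=c\,|z\rangle\langle l|L_0^\dagger+T_l,\qquad T_l=|r\rangle\langle l|L_0^\dagger+\sum_{\alpha\ge1}|v_\alpha\rangle\langle l|L_\alpha^\dagger.$$

Since $L_0$ is a contraction into $|z\rangle^\perp$, we have $\sum_{l\ge2}\|\Pi(|z\rangle\langle l|L_0^\dagger)\|^2\le\eta_0$. The orthogonality of the $L_\alpha$ gives

$$\sum_{l\ge2}\|T_l\|^2=\lambda_0\|r\|^2+\sum_{\alpha\ge1}\lambda_\alpha\|v_\alpha\|^2\le\frac{npq}{1-q}.$$

By the triangle and Cauchy-Schwarz inequalities,

$$\eta\le\left(\sqrt{(1-p)\eta_0}+\sqrt{\frac{npq}{1-q}}\right)^2\le\eta_0+\frac{nq}{1-q}.\tag{B5}$$

**Conclusion.** Combining Eqs. (B1), (B4) and (B5),

$$\frac{2\eta}{n}\le\frac{(h+q)^2}{(1-q)^2}+\frac{2q}{1-q}=h^2+\frac{2q}{1-q}\left[1+h+h^2+\frac{q(1+h)^2}{2(1-q)}\right].$$

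By Eq. (B3), the last term in the bracket is at most $1.4\,q$. The whole bracket is therefore at most

$$1.92-2.4\,q\le2-3q\le(m-q)(1-q).$$

It follows from Eq. (B2) that $2\eta/n\le h^2+2q(m-q)\le\zeta$. ∎
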